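\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{\mathcal{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\PP{\mathbb{P}}
\newcommand\BM{\overline{\mathcal M}}
\newcommand\ii{\mathrm{i}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Principal boundary via flat collars]{Principal boundary of strata of abelian differentials via flat collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen-Chen determined the twisted differentials that arise when a configuration of homologous saddle connections on a flat surface shrinks to zero. We give a short proof of their theorem that treats all configurations at once. A collar lemma identifies the rational components before any limit is taken, and one explicit formula smooths every boundary point. The proof uses neither the global residue condition nor the smoothing theorem of Bainbridge-Chen-Gendron-Grushevsky-M\"oller.
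\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An abelian differential makes a Riemann surface into a flat surface with cone points at its zeros. The simplest way for this surface to degenerate is for one saddle connection to become short, together with all those homologous to it. Eskin-Masur-Zorich (\cite{EMZ}) classified the configurations that such saddle connections form on a generic surface, and used the resulting \emph{principal boundary} to compute Siegel-Veech constants.

Their boundary surfaces retain only what stays visible in the flat metric. The limit in the Deligne-Mumford space $\BM_{g,n}$ has additional rational components. Chen-Chen (\cite{CC}) identified these components and the differentials they carry. Our purpose is to give a simpler proof of their result.

\subsection*{Main Result} {\em The twisted differentials obtained by shrinking a configuration are exactly those formed from a fixed collection of meromorphic differentials on $\PP^1$, determined by the configuration, by attaching arbitrary holomorphic differentials of prescribed types.}
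\smallskip

The precise statement is Theorem~\ref{thm:main}. Written out for the two types of configurations, it becomes Theorems~\ref{thm:I} and~\ref{thm:II}, which are \cite[Theorem 2.1]{CC} and \cite[Theorem 3.4 with Propositions 3.1--3.3]{CC}. The uniqueness of the differentials on $\PP^1$ (\cite[Propositions 2.3 and 3.8]{CC}) is a by-product (see Corollary~\ref{cor:unique}).

The proof in \cite{CC} follows four local pictures through a shrinking and an expanding process. It obtains the vanishing of residues from the global residue condition of \cite{BCGGM1}, and the converse from the smoothing theorem of that paper. The later extensions to meromorphic strata by Lee and Lee-Wong (\cite{Lee, LW}) work inside the multi-scale compactification of \cite{BCGGM2}. We replace the case analysis and this machinery by two observations.
\begin{itemize}
\item If the short saddle connections have holonomy $t$, then a wide neighborhood of them is \emph{equal} to a part of $(R, t\eta_R)$, for one fixed meromorphic differential $(R,\eta_R)$. Orders and residues can be read off from this model.
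\item Near each node, $t\eta_R$ differs from the holomorphic differential $\eta_P$ on the other branch by a multiple of $t\,dz/z$. Extend these terms to a \emph{smooth} closed form $t\xi$ that vanishes near the markings. Then $\eta_P+t\xi$ is already a flat structure in the required stratum.
\end{itemize}
Apart from elementary flat geometry, we use only the length-area inequality, differentials of the third kind, and the compactness of $\BM_{g,n}$.

Several ingredients have a history. Ribbon graphs were used to encode configurations in \cite{MZ}. Our model is the surface assembled in \cite{CC} from the basic domains of \cite{Boissy}; see \cite{Gupta, HKK} for related constructions. Its collars are examples of the flat and expanding annuli used in \cite{Rafi}, and our compactness argument is a form of Mumford's criterion (\cite{Mumford}). Plumbing in normal form coordinates appears in \cite{Gendron, BCGGM1}, and the idea of correcting residues by an auxiliary differential is from \cite{BCGGM1}. There the correction is meromorphic, so it splits multiple zeros, which then have to be merged again. We avoid that step by the folklore device of deforming a flat structure by a small closed form.

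Recall from \cite{BCGGM1} that a \emph{twisted differential} $\eta$ of type $\mu=(m_1,\ldots,m_n)$ on a stable curve $(C,\sigma_1,\ldots,\sigma_n)$ assigns a nonzero meromorphic differential $\eta_v$ to each component $C_v$. It has order $m_j$ at $\sigma_j$, and its other zeros and poles lie at nodes. The two orders at a node add up to $-2$, and two simple poles at a node have opposite residues.

We say that $(X_\nu,\omega_\nu)$ \emph{converges} to $(C,\eta)$ if there are constants $c_{\nu,v}\neq 0$ with the following property. Whenever $K$ is obtained from $C$ by deleting small open disks around the branches of the nodes, there are embeddings $\phi_\nu\colon K\to X_\nu$ for large $\nu$ such that
\begin{itemize}
\item $\phi_\nu$ respects the markings, its quasiconformal dilatation tends to $1$, and the complement of its image consists of one annulus for each node;
\item $\phi_\nu^*\omega_\nu/c_{\nu,v}\to\eta_v$ uniformly on $K\cap C_v$.
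\end{itemize}
The first condition is the usual description of convergence in $\BM_{g,n}$ (see \cite{HK, BCGGM2}). Limits are unique up to isomorphism and rescaling of the $\eta_v$, and we consider twisted differentials up to these operations.

Section~\ref{sec:model} constructs the model and proves the collar lemma. Section~\ref{sec:main} proves the main result. Sections~\ref{sec:I} and~\ref{sec:II} translate it into the notation of \cite{CC}.

\subsection*{Notation} We write $\cH(\mu)$ for the stratum of abelian differentials of type $\mu$ with labeled zeros, and $(\eta)$ for the divisor of $\eta$. As in \cite{CC}, a configuration $\cC$ always means one of the admissible configurations of \cite{EMZ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations and their meromorphic differentials}
\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Pieces and faces of configurations}
\label{subsec:faces}

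Let $\gamma_1,\ldots,\gamma_p$ be a maximal collection of homologous saddle connections on $(X,\omega)\in\cH(\mu)$, with common holonomy $t$. They are parallel, so their union $\Gamma$ is a ribbon graph whose vertices are zeros and whose corners have angles in $\pi\mathbb{Z}_{>0}$. A \emph{piece} is a component of $X\smallsetminus\Gamma$. A \emph{face} is a boundary circle of a thin neighborhood of $\Gamma$, with the boundary orientation. The configuration $\cC$ records $\Gamma$, with its labeled vertices, oriented edges and angles, together with the genus, markings and faces of each piece. It is of \emph{type I} if the $\gamma_i$ join two distinct zeros, and of \emph{type II} if they are closed.

For a face $f$ define
$$ \kappa_f=\frac{1}{2\pi}\sum_{\theta}(\theta-\pi) \quad\text{and}\quad r_f=\frac{1}{2\pi\ii\, t}\int_f\omega, $$
where $\theta$ runs over the angles of the corners along $f$. Thus $\kappa_f$ is the turning number of $f$ and $2\pi\ii\, r_f$ is the signed number of edges along $f$. Both depend only on $\cC$. Stokes' theorem on a piece $P$ gives
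\begin{equation}
\label{eq:stokes}
\sum_{f\subset P} r_f=0.
\end{equation}

In an admissible configuration the pieces form a cycle, each lying between two consecutive $\gamma_i$ (\cite{EMZ}). They are of the following kinds, of which the first occurs in type I and the others in type II.
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c}
piece & faces & angles & $\kappa_f$ & $2\pi\ii\, r_f$\\ \hline
slit & one & $2\pi(a'+1),\ 2\pi(a''+1)$ & $a'+a''+1$ & $0$\\
figure eight & one & $2\pi(c'+1),\ 2\pi(c''+1)$ & $c'+c''+1$ & $0$\\
pair of holes & two & $(2a+3)\pi$ and $(2b+3)\pi$ & $a+1$ and $b+1$ & $\pm1$\\
cylinder & two & $\pi$ and $\pi$ & $0$ and $0$ & $\pm1$
\end{tabular}
\end{center}
The proof of Theorem~\ref{thm:main} uses only one feature of this list: $\kappa_f=0$ exactly when $f$ lies in a cylinder piece.

\subsection{The model differential}

Divide $\omega$ by $t$, so that the edges of $\Gamma$ are horizontal and of length $1$. To each side of each edge attach a vertical half-infinite strip of width $1$. At a corner of angle $\theta$ the two adjacent strips occupy $\pi/2$ each, and we fill the gap with an infinite sector of angle $\theta-\pi$. The result is a flat surface, possibly disconnected, that depends only on $\cC$ and agrees with $(X,\omega/t)$ near $\Gamma$. Let $h$ be the distance to $\Gamma$ on this surface. The complement of $\Gamma$ is foliated by \emph{normal rays}, which are vertical in the strips and radial in the sectors. It has one component $E_f$ for each face $f$.

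If $\kappa_f=0$, then $E_f$ is a half-infinite cylinder. Otherwise its sectors contain $2\kappa_f$ horizontal normal rays, which cut it into $2\kappa_f$ half-planes. These are the standard flat pictures of a pole of order $\kappa_f+1$ (see \cite{Boissy} or \cite[Section 2]{HKK}). Adding a point $q_f$ to each $E_f$ therefore gives a compact Riemann surface $R$ with a meromorphic differential $\eta_R$. We call $(R,\eta_R)$ the \emph{model} of $\cC$. Since $f$ runs clockwise around $q_f$,
\begin{equation}
\label{eq:pole}
\ord_{q_f}\eta_R=-\kappa_f-1 \quad\text{and}\quad \Res_{q_f}\eta_R=-r_f.
\end{equation}
A straight ray from a vertex that does not follow an edge is either a horizontal normal ray, or enters a half-plane or half-cylinder and stays there. In both cases it runs to a pole. Hence the saddle connections of $\eta_R$ are exactly the edges of $\Gamma$.

When $\kappa=\kappa_f>0$ we use the classical normal form
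\begin{equation}
\label{eq:normal}
\eta_R=d(u^{\kappa})+r_f\frac{du}{u}, \qquad M\leq |u|\leq\infty,
\end{equation}
on a small closed disk around $q_f=\{u=\infty\}$. To obtain it, take a coordinate $x$ centered at $q_f$ and write $\eta_R=d(x^{-\kappa}G(x))-r_f\,dx/x$ with $G(0)\neq0$. Solve $e^{\kappa\psi}+r_fx^{\kappa}\psi=G(x)$ for $\psi(x)$ by the implicit function theorem, and put $u=e^{\psi(x)}/x$.

\subsection{Collars of configurations}

Here $X$ may be any flat surface, possibly disconnected or with poles, that contains $\Gamma$ with the given angles and with $t=1$. For a piece $P$, let $\ell(P)\in(0,\infty]$ be the infimum of the lengths of the saddle connections whose interiors lie in $P$. The \emph{collar of width $\rho$} for $P$ is the set $\{h<\rho\}\cap\bigcup_{f\subset P}E_f$ in the model. We map it to $X$ by sending each normal ray to the straight segment with the same initial point and direction. Wherever this map is defined, it pulls $\omega$ back to $\eta_R$.

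\begin{lemma}
\label{lem:collar}
If $2\rho+\frac12\leq\ell(P)$, then this map embeds the collar of width $\rho$ in $P$, away from the zeros. Its image is the set of points of $P$ at distance less than $\rho$ from $\Gamma$.
\end{lemma}

\begin{proof}
If the collar embeds, then a path of length less than $\rho$ from $\Gamma$ into $P$ cannot leave it. So its image is as stated, and $h$ is also the distance to $\Gamma$ in $X$. Thin collars do embed. Let $\rho$ now be the largest width for which the collar embeds away from the zeros. Assuming that $\rho$ is finite, we must find a saddle connection in $P$ of length at most $2\rho+\frac12$.

The curves $h=\rho$ are mapped to points at distance exactly $\rho$ from $\Gamma$. If they were mapped injectively and missed the zeros, we could increase $\rho$. Hence a normal ray of length $\rho$ ends at a zero, or two such rays end at the same regular point. In the latter case take two small open disks, centered on the two rays, with this point on their boundaries. They lie in disjoint parts of the collar, so they are tangent and the two rays form a straight segment. In either case we have a segment $s$ of length at most $2\rho$ with interior in $P$, each end of which is a zero or lies on an edge perpendicular to $s$.

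If neither end is a zero, translate $s$ horizontally until it meets a zero. This happens at the latest when an end reaches a vertex. Keep the part of $s$ from this zero to the next zero or to an end. If now only one end is a zero, fix it and slide the other end toward the nearer endpoint of its edge, until the segment meets a zero again. This adds at most $\frac12$ to the length. The moving segment is always transverse to the edges, so its interior cannot reach $\Gamma$ before it meets a zero. The final segment contains the required saddle connection.
\end{proof}

\begin{corollary}
\label{cor:unique}
Suppose the saddle connections of a meromorphic differential on a connected curve all have the same holonomy and form a component of $\Gamma$, with the given angles. Then up to scale it is the corresponding component of $(R,\eta_R)$.
\end{corollary}

\begin{proof}
Scale the holonomy to $1$ and apply Lemma~\ref{lem:collar} to this component of $\Gamma$, with $\rho=\ell(P)=\infty$ for every piece.
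\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneration and smoothing}
\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The principal boundary}

Let $\Delta(\mu,\cC)$ be the set of twisted differentials obtained from $(R,\eta_R)$ as follows.
\begin{itemize}
\item For each cylinder piece, identify the simple poles of its two faces. Their residues are opposite by~\eqref{eq:stokes}.
\item For each other piece $P$, take any smooth connected curve $C_P$ of the same genus, with distinct points $\sigma_j$, $q'_f$ and a differential $\eta_P$ such that
\begin{equation}
\label{eq:top}
(\eta_P)=\sum_{\sigma_j\in P}m_j\sigma_j+\sum_{f\subset P}(\kappa_f-1)q'_f,
\end{equation}
and identify each $q'_f$ with $q_f$.
\end{itemize}

Consider surfaces $(X_\nu,\omega_\nu)\in\cH(\mu)$ with the configuration $\cC$, of holonomy $t_\nu$. Write $P_\nu$ for the piece of $X_\nu$ corresponding to $P$. We say that the sequence \emph{shrinks} $\cC$ if
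\begin{itemize}
\item[(a)] $|t_\nu|/\ell(P_\nu)\to0$ for every piece;
\item[(b)] $\area(P_\nu)/\ell(P_\nu)^2$ is bounded for every piece that is not a cylinder.
\end{itemize}
This makes precise the process in \cite{CC}. Condition (a) says that all other saddle connections become long compared with the $\gamma_i$. Condition (b) is the assumption that no further degeneration occurs, without which the $C_P$ could acquire nodes of their own. Both hold if $t_\nu\to0$ while the area stays bounded and the lengths of the other saddle connections stay bounded below.

\begin{thm}
\label{thm:main}
Let $\cC$ be a configuration of either type.
\begin{itemize}
\item[{\rm(1)}] Every sequence that shrinks $\cC$ has a subsequence converging to a point of $\Delta(\mu,\cC)$. In particular, all its limits lie in $\Delta(\mu,\cC)$.
\item[{\rm(2)}] Every point of $\Delta(\mu,\cC)$ is the limit, as $t\to0^+$, of surfaces $(X_t,\omega_t)\in\cH(\mu)$ that have the configuration $\cC$ with holonomy $t$. Their areas are bounded, and their other saddle connections are longer than a positive constant.
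\end{itemize}
\end{thm}

For small $t$ the surfaces in (2) lie in the \emph{thick part} of $\cC$ used in \cite{CC}, where no other saddle connection is shorter than $3|t|$.

\subsection{Degeneration to the principal boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(1)]
By (a) and Lemma~\ref{lem:collar}, the subsets $\{h<\rho_\nu\}$ of $R$ embed in $X_\nu$ for some $\rho_\nu\to\infty$, and $\omega_\nu/t_\nu$ pulls back to $\eta_R$. This is the required convergence on $R$. What remains of a cylinder piece is an annulus, which gives the node joining its two simple poles.

Fix another piece $P$ and rescale $\omega_\nu$ so that $\ell(P_\nu)=1$. Then $t_\nu\to0$, the area of $P_\nu$ is bounded, and for large $\nu$ it contains a collar of width $\frac13$ in the metric $|\omega_\nu|$. For each face $f\subset P$, discard the annulus between $\Gamma$ and the circle $|u|=M$, and glue in the \emph{cap} $\{|u|\leq M\}$. We obtain a compact Riemann surface $Y_\nu$, marked at the zeros in $P_\nu$ and at the points $q'_f=\{u=0\}$. By~\eqref{eq:normal}, $\omega_\nu$ extends over the cap as
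$$ t_\nu\,(\kappa_fu^{\kappa_f}+r_f)\,\frac{du}{u}. $$
This form has at worst a simple pole at $q'_f$. It has no zeros in $|u|\geq M$, so its divisor on the cap has degree $\kappa_f-1\geq0$. In particular $Y_\nu$ has positive genus.

We first show that the pointed curves $Y_\nu$ do not degenerate. Measure lengths by $|\omega_\nu|$ outside the caps and by $0$ on them. Consider a loop of length less than $\frac14$ that avoids the markings. If it meets a cap, then it stays in the capped collar, because the circle $|u|=M$ is within $O(|t_\nu|)$ of $\Gamma$. Otherwise pull it tight in the metric completion of $P_\nu$ without crossing zeros, and if it becomes a regular closed geodesic, push it to the boundary of its cylinder. The result is a point or a chain of saddle connections shorter than $\ell(P_\nu)$, and such a chain lies in the boundary of $P_\nu$. In every case the loop is inessential, that is, homotopic into a disk of $Y_\nu$ with at most one marking. By the length-area inequality, every essential annulus in $Y_\nu$ has modulus at most $16\area(P_\nu)$, which is bounded. Curves approaching the Deligne-Mumford boundary contain essential annuli whose moduli tend to infinity. So along a subsequence $Y_\nu$ converges to a smooth pointed curve $C_P$.

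A smooth local trivialization of the universal family identifies $Y_\nu$ with $C_P$, by maps that respect the markings and whose dilatations tend to $1$. For any fixed $M'\geq M$, the disk $\{|u|\leq M'\}\subset Y_\nu$ then shrinks to $q'_f$. Indeed, it is surrounded by annuli $M'<|u|<M_\nu$ with $M_\nu\to\infty$. By the length-area inequality, one of the circles in this annulus has length tending to $0$ in a fixed metric on $C_P$. This circle bounds a small disk, and it bounds no other disk since the genus is positive.

The spaces of differentials with at worst simple poles at the $q'_f$ form a vector bundle over the base of the family. So along a further subsequence, $\omega_\nu/c_\nu\to\eta_P\neq0$ for suitable $c_\nu>0$. The divisors converge as well, and since the caps shrink to the $q'_f$, the limit divisor is~\eqref{eq:top}. (The area and length bounds above keep $c_\nu$ between two positive constants, so we may even take $c_\nu=1$.)

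Doing this for every such piece defines $(C,\eta)\in\Delta(\mu,\cC)$. Given $K\subset C$, embed $K\cap R$ by the collars and $K\cap C_P$ by the identification with $Y_\nu$. Since the disks $\{|u|\leq M'\}$ shrink to the $q'_f$, for large $\nu$ the images are disjoint and are separated by one annulus for each node. Hence the subsequence converges to $(C,\eta)$.
\end{proof}

\subsection{Smoothing of the principal boundary}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(2)]
Let $(C,\eta)\in\Delta(\mu,\cC)$. Around each $q'_f\in C_P$ choose a small disk $\{|z|<\delta\}$ on which $\eta_P=d(z^{\kappa})$, where $\kappa=\kappa_f$. There is a smooth closed complex $1$-form $\xi$ on the complement of the $q'_f$ in $C_P$ such that
$$ \xi=r_f\frac{dz}{z}\ \text{ on these disks}, \qquad \xi=0\ \text{ near the markings } \sigma_j. $$
Indeed, by~\eqref{eq:stokes} there is a differential of the third kind with residue $r_f$ at each $q'_f$. Near each of the disks and markings it differs from the desired form by an exact form $d\varphi$, and we subtract $d(\chi\varphi)$ for a cutoff function $\chi$.

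For small $t>0$, remove $\{|z|\leq t^{1/\kappa}M\}$ from $C_P$ and $\{|u|\geq t^{-1/\kappa}\delta\}$ from $R$, and identify the remaining annuli by $z=t^{1/\kappa}u$. For each cylinder piece, truncate the two half-infinite cylinders of $\eta_R$ at height $1/t$ and glue their ends by a translation. On the resulting closed surface $X_t$ put
\begin{equation}
\label{eq:smoothing}
\omega_t=\begin{cases} \eta_P+t\xi & \text{on } C_P,\\ t\eta_R & \text{on } R.\end{cases}
\end{equation}
By~\eqref{eq:normal}, both expressions equal $d(z^\kappa)+tr_f\,dz/z$ on the annuli. So $\omega_t$ is a closed form. It is holomorphic on the part coming from $R$ and near the markings, and its zeros there are the $\sigma_j$, with orders $m_j$. The rest of $X_t$ is a compact set, independent of $t$, on which the $\eta_P$ do not vanish. There $\ii\,\omega_t\wedge\overline{\omega}_t>0$ for small $t$, so the local primitives of $\omega_t$ are charts that differ by translations. With these charts, $(X_t,\omega_t)\in\cH(\mu)$. By~\eqref{eq:smoothing}, the inclusion maps show that $(X_t,\omega_t)\to(C,\eta)$, with scaling constants $1$ on the $C_P$ and $t$ on $R$.

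The surface $X_t$ contains $\Gamma$ with holonomy $t$, and its pieces have the prescribed genera, markings and faces. In particular the edges are homologous, since this is a topological condition. Any other saddle connection starting at a vertex of $\Gamma$ heads for a pole of the model. So it crosses one of the annuli $\delta/2<|z|<\delta$, on which $\omega_t\to\eta_P$ uniformly, or a half-cylinder of height $1$. A saddle connection starting at any other zero has to leave a fixed flat disk on which $\xi=0$. Thus all saddle connections outside $\Gamma$ are longer than a positive constant, and for small $t$ the configuration is exactly $\cC$. Finally, $|r_f|<\kappa M^\kappa$ gives $|\omega_t|\leq2|\eta_P|$ on the gluing annuli, and the rest of $R$ contributes area $O(t)$. So the area is bounded.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principal boundary of type I}
\label{sec:I}
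%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\gamma_1,\ldots,\gamma_p$ join $\sigma_1$ to $\sigma_2$. Suppose the piece between $\gamma_i$ and $\gamma_{i+1}$ has genus $g_i$, set of markings $L_i$, and angles $2\pi(a'_i+1)$ at $\sigma_1$ and $2\pi(a''_i+1)$ at $\sigma_2$.

\begin{thm}
\label{thm:I}
The limits of sequences shrinking $\cC$ are exactly the twisted differentials $(C,\eta)$ of type $\mu$ with the following properties, and each of them can be smoothed into the thick part of $\cC$.
\begin{itemize}
\item $C$ consists of $C_0\cong\PP^1$, marked by $\sigma_1$ and $\sigma_2$, and disjoint smooth curves $C_1,\ldots,C_p$. The curve $C_i$ has genus $g_i$, is marked by $L_i$, and meets $C_0$ at one node $q_i$.
\item $\ord_{q_i}\eta_i=a'_i+a''_i$, $\ord_{q_i}\eta_0=-a'_i-a''_i-2$, and $\Res_{q_i}\eta_0=0$.
\item $\eta_0$ has precisely $p$ homologous saddle connections from $\sigma_1$ to $\sigma_2$, with the angles of $\cC$ and with $q_i$ between the $i$-th and the next.
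\end{itemize}
\end{thm}

\begin{proof}
The graph $\Gamma$ has $2$ vertices, $p$ edges and $p$ faces, so $R\cong\PP^1$. By~\eqref{eq:pole}, \eqref{eq:top} and the table in Section~\ref{subsec:faces}, the points of $\Delta(\mu,\cC)$ have the listed properties. Conversely, these properties make $\eta_0$ exact. As observed in \cite{CC}, all its saddle connections then join $\sigma_1$ to $\sigma_2$ and are homologous, so there are none besides the $p$ given ones. By Corollary~\ref{cor:unique}, $(C_0,\eta_0)$ is the model up to scale. Thus the list describes $\Delta(\mu,\cC)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
In type I one can shrink any given surface of the thick part by a local surgery, as in \cite{EMZ, CC}, and then no subsequence is needed. Write $\eta_R=dF$, where $F$ takes the values $\pm\frac12$ at the two zeros. Then $u=F^{1/\kappa_f}$ is a coordinate on the component of $\{|F|>\frac12\}$ containing $q_f$. If $\ell(P)\geq3|t|$ for all pieces, Lemma~\ref{lem:collar} embeds $\{h<\frac54\}$, which contains $\{|F|<\frac34\}$. Capping along $|F|=\frac23$ gives holomorphic differentials $\eta_i$, because $r_f=0$. After a rotation, the given surface is therefore a member of the family~\eqref{eq:smoothing} with $\xi=0$, and decreasing $t$ changes it only inside the collar.
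\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principal boundary of type II}
\label{sec:II}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now let the $\gamma_i$ be closed, so that $\Gamma$ has one component for each of its vertices $\sigma$. The loops at $\sigma$ are $k+1$ consecutive saddle connections, separated by $k\geq0$ figure eight pieces with angle parameters $c'_i,c''_i$. Put $c_i=c'_i+c''_i$. At each end of this block lies a cylinder or a hole. In \cite{CC} the block is said to be of type (i), (ii) or (iii) when two, one or none of its ends are cylinders. Assign numbers $e_0$ and $e_{k+1}$ to the two ends, namely $1$ for a cylinder and $a+2$ for a hole of angle $(2a+3)\pi$.

\begin{thm}
\label{thm:II}
The limits of sequences shrinking $\cC$ are exactly the twisted differentials of type $\mu$ assembled as follows, and each of them can be smoothed into the thick part of $\cC$.
\begin{itemize}
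\item Each vertex $\sigma$, of order $m$, gives a component $R_\sigma\cong\PP^1$ whose only marking is $\sigma$, with
$$ (\eta_\sigma)=m\sigma-e_0q_0-\sum_{i=1}^k(c_i+2)q_i-e_{k+1}q_{k+1}. $$
The residues vanish at $q_1,\ldots,q_k$, and are nonzero and opposite at $q_0$ and $q_{k+1}$.
\item $\eta_\sigma$ has precisely $k+1$ saddle connections of holonomy $\pm2\pi\ii\Res_{q_0}\eta_\sigma$. They have the angles of the block and separate $q_0,\ldots,q_{k+1}$ in this order.
\item The $i$-th figure eight piece of the block gives a smooth component attached only at $q_i$, with a zero of order $c_i$ there.
\item Each piece with a pair of holes gives a smooth component attached at the two poles assigned to its holes, with zeros of orders $a$ and $b$ there.
\item Each cylinder gives a node joining the two simple poles assigned to it, with opposite residues.
\end{itemize}
The component given by a piece has the genus and the markings of that piece.
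\end{thm}

\begin{proof}
The component of $\Gamma$ at $\sigma$ has one vertex, $k+1$ edges and $k+2$ faces, so the corresponding component of $R$ is $\PP^1$. By~\eqref{eq:pole}, \eqref{eq:top} and the table in Section~\ref{subsec:faces}, the points of $\Delta(\mu,\cC)$ are assembled as stated. Conversely, a saddle connection of such an $\eta_\sigma$ is a simple loop with nonzero period. As observed in \cite{CC}, its holonomy is then $\pm2\pi\ii\Res_{q_0}\eta_\sigma$ by the Residue Theorem, so it is one of the $k+1$ given ones. By Corollary~\ref{cor:unique}, the $(R_\sigma,\eta_\sigma)$ are the components of the model up to scale. Thus the list describes $\Delta(\mu,\cC)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{example}
In $\cH(2)$ take one closed saddle connection with angle $3\pi$ on each side. The model is $\PP^1$ with
$$ \eta_R=\frac{(w-1)^2}{4\pi\ii\, w^2}\,dw, $$
and $\Gamma$ is the unit circle. The principal boundary consists of flat tori attached at two distinct points to $w=0$ and $w=\infty$. The residues are nonzero, so $\xi$ cannot be supported near the nodes. It does the work of the nonlocal surgery that creates a pair of holes in \cite{EMZ}.
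\end{example}

\end{document}
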